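\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}\newcommand{\cF}{\mathcal F}\newcommand{\cB}{\mathcal B}
\newcommand{\gp}{\mathfrak p}\newcommand{\gH}{\mathfrak H}
\newcommand{\CC}{\mathbf C_c^\sharp}\newcommand{\jj}{\mathbf j}\newcommand{\ww}{\mathbf w}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}\newcommand{\vep}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
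\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Linearization at CM points and $p$-adic interpolation\\
of square roots of Rankin--Selberg central values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mori attached to a newform of even weight on an indefinite quaternion algebra, and to an
ordinary CM point, a $p$-adic measure whose squared moments are Rankin--Selberg central values.
We give a short proof of his theorem, for arbitrary level and nebentypus and with explicit constants.
The complex disc coordinate at the CM point and the logarithm of the Serre--Tate coordinate both
linearize the stabilizer of the point, so they are proportional. This observation replaces the theory
of $p$-adic modular forms and of their differential operators.
\end{abstract}

\section*{Introduction}

Let $D$ be an indefinite quaternion algebra over $\Q$ of discriminant $\Delta\geq1$, and $f$ a holomorphic
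cuspidal newform for $D^\times$ of weight $2\ka$, level $N$ prime to $\Delta$ and nebentypus $\vep$.
Let $\pi$ be the corresponding representation of $\GL_2(\A)$. Fix an imaginary quadratic field
$K\subset D$ and an odd prime $p=\gp\bar\gp$ split in $K$, which may divide $N$. Continuing
\cite{Mori11}, Mori \cite{Mori} interpolated the square roots of central values
$L(\pi_K\otimes\xi,\frac12)$ by expanding $f$ around the fixed point $\tau$ of $K^\times$.

The purpose of this paper is to simplify the proof. View $f$ as a $\ka$-fold differential on a
Shimura curve. In the disc coordinate $Y$ centred at $\tau$, its Taylor coefficients are the values of its
Maass derivatives. In the Serre--Tate coordinate $q$ it is a bounded power series, that is, a measure.
A suitable $\la\in K^\times$ acts near the point by
\[
Y\mapsto uY\qquad\text{and}\qquad q\mapsto q^u,\qquad u=\la/\bar\la .
\]
As $u$ is not a root of unity, $Y$ is a constant multiple of $\log q$. Hence the Maass derivatives
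are the moments of the measure, and the constant is a ratio of CM periods. The Euler factor comes from
the Hecke relation at $p$, and the $L$-value from one unfolding.

Here is the statement. The terminology is recalled in \S\ref{se:cm}.

\begin{thm}\label{th:main}
Let $K\subset D$ have conductor $c$ relative to $N$ and fixed point $\tau$, and put $y=\mathrm{Im}\,\tau$.
Assume that $p\nmid c$ and that the embedding is arithmetic at $p$. For $r\geq0$ let $\chi_r$ be a
gr\"ossencharacter of $K$, compatible with $\vep$, with $\chi_{r,\infty}(z)=z^{2(\ka+r)}$. Assume that the
$p$-adic avatars of the $\chi_r$ are the moments of a measure $\mu^\chi$ on $\Z_p$ with values in continuous
functions on the idele class group. Put $\xi_r=\chi_r|\mathrm N_{K/\Q}|_\A^{-\ka-r}$.

There is a $p$-adic measure $\mu$ on $\CC\times\Z_p^\times$ such that, for every character $\psi$ of $\CC$,
\begin{multline}\label{eq:main}
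\frac1{\Omega_p^{4(\ka+r)}}\Bigl(\int_{\CC\times\Z_p^\times}\psi(s)t^r\,d\mu(s,t)\Bigr)^2\\
=\frac{\upsilon}{(\pi y\Omega_\infty^2)^{2(\ka+r)}}\,E(\psi\xi_r)^2\,\Lambda(\Phi_r,\psi\xi_r)\,
\frac{L(\pi_K\otimes\psi\xi_r,\frac12)}{L(\eta_K,1)}
\end{multline}
for all $r\geq1$, and also for $r=0$ if $\mu^\chi$ is supported on $\Z_p^\times$. Here:
\begin{enumerate}
\item $\upsilon$ is the ratio of Petersson products \eqref{eq:ups}, and $\Omega_\infty$, $\Omega_p$ are the CM
periods \eqref{eq:periods};
\item $E(\xi)=1-a_p\,\xi_{\bar\gp}(p)\,p^{-\ka}+\vep(p)\,\xi_{\bar\gp}(p)^2p^{-1}$, where $T_pf=a_pf$, and
$\vep(p)=0$ if $p\mid N$;
\item $\Lambda(\Phi_r,\xi)$ is the product of the local terms \eqref{eq:Laell} and \eqref{eq:Lainf}, which are
algebraic and almost all $1$. They are attached to the explicit Schwartz--Bruhat function $\Phi_r$ of
\S\ref{se:theta}, whose finite components do not depend on $r$.
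\end{enumerate}
\end{thm}

This is the main theorem of \cite{Mori}, without the hypotheses that $\cO_{K,c}^\times=\{\pm1\}$ and that the
test object is split, and with a more uniform choice of Schwartz--Bruhat function. The statement differs from
the printed one in two further respects.

\emph{The case $r=0$.} The last step of Mori's proof tacitly replaces $\mu^\chi$ by its restriction to
$\Z_p^\times$, which is legitimate for the families $\chi_0\chi^r$ that he constructs. Lemma \ref{le:char} shows that it
is always legitimate for $r\geq1$. For $r=0$ it has to be assumed. Indeed, adding a Dirac mass at $0$ to $\mu^\chi$
can twist $\chi_0$ by any character of $\CC$ without changing the other $\chi_r$, while the left side of
\eqref{eq:main} at $r=0$ is the limit of its values at $r=(p-1)p^n$.

\emph{Normalizations.} The formula in \cite{Mori} displays a rational factor
$(\mathrm{vol}(\widehat\cO_{K,c}^\times)h_c^\sharp)^{-2}$, has $\pi^{2\ka+r-3}$ in place of $\pi^{-2(\ka+r)}$, and has
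\[
E'(\xi)=1-a_p\xi_\gp(\varpi_\gp)p^{-2\ka}+\vep(p)\xi_\gp(\varpi_\gp)^2p^{-2\ka-1}
\]
in place of $E(\xi)$. We believe the last two to be slips of normalization; our
$E(\xi)=L(\pi_p\otimes\xi_{\bar\gp},\frac12)^{-1}$ is the factor occurring in \cite{LZZ}. In any case the printed
identity follows from \eqref{eq:main} by rescaling. Replace $\Omega_\infty$ by $\pi^{3/4}\Omega_\infty$ and $\upsilon$ by
$\pi^{3-\ka}\upsilon$, absorb the rational factor in $\Lambda_\infty$, and multiply $\Lambda_p$ by the algebraic
number $(E/E')^2$. Here $E'\neq0$ by the trivial bound $|a_p|\leq p^\ka+p^{\ka-1}$.

Measures of this kind were also constructed by Bertolini, Darmon and Prasanna \cite{BDP}, Brako\v cevi\'c
\cite{Bra}, Hsieh \cite{Hsieh}, Castella and Hsieh \cite{CH}, and on Shimura curves by Brooks \cite{Bro} and by Liu, Zhang and
Zhang \cite{LZZ}. Like \cite{Mori}, these works rest on the equality at CM points of the complex and $p$-adic Maass
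operators \cite{Katz78}. That equality is obtained from the Gauss--Manin connection, the Kodaira--Spencer isomorphism
and the unit root splitting. We use none of these, and we need no integral model of the curve, no Igusa
tower and no reciprocity law. The only substantial $p$-adic input is the Serre--Tate lifting theorem.

Most of the ingredients are known. Reading a Serre--Tate expansion as a measure is due to Katz
\cite{KatzICM}. Shimura \cite{Shimura} used the stabilizer of a CM point to prove the algebraicity of Maass derivatives,
and its action on $q$ is central to Hida's \cite{Hida} (see \cite[\S3.2]{Bur} for Shimura curves). The uniqueness of a
linearizing coordinate goes back to Koenigs. What we have not seen elsewhere is its use in place of the comparison of
differential operators. The translation of $q$ by unipotent elements appears in \cite{Bra,CH,LZZ,Howe}, and \cite{LZZ},
which also works with differentials on the whole tower, is the closest in spirit to our section 2.

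The formula for the square of a toric period is Waldspurger's \cite{Wald}. We prove the case that we need from
Shimizu's theorem and the Siegel--Weil formula, on which \cite{Mori} also relies. The unfolding follows
\cite{Wald} and \cite[Ch.~2]{YZZ}, and the normalization by duality follows \cite{Wat}. Arranged in this way, the
computation needs neither an explicit decomposition of the test function along $K\oplus K^\perp$ nor the archimedean Fourier
transforms of \cite{Mori}.

\subsection*{Notations and Conventions.}

We fix embeddings of $\overline\Q$ in $\C$ and $\C_p$, the second inducing $\gp$, and an isomorphism
$\C\simeq\C_p$ compatible with them (see remark \ref{re:alg}). Measures are bounded, and scalar measures are $\C_p$-valued.
By Mahler's theorem, $\mu\mapsto\int q^t\,d\mu(t)$ identifies measures on $\Z_p$ with power series in $q-1$ having
bounded coefficients. $L$-functions carry no gamma factors, and $\eta_K$ is the quadratic character of $K$.
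We put $\cO_{K,c}=\Z+c\cO_K$, $\CC=K_\A^\times/K^\times\C^\times\widehat\cO_{K,c}^\times$ and $h_c^\sharp=|\CC|$.

Let $G=D^\times$, with reduced norm $\nu$ and norm one subgroup $D^1$. Groups act on automorphic forms by right translation.
We put $n(b)=\mat1b01$, and write $a(x)$, $d(x)$ for the diagonal entries of a matrix $x$. The quotients
\[
[G]=\A^\times G(\Q)\backslash G(\A),\qquad [T]=\A^\times K^\times\backslash K_\A^\times,\qquad
[D^1]=D^1(\Q)\backslash D^1(\A),
\]
and likewise $[\GL_2]$ and $[\SL_2]$, carry invariant probability measures. These define the Petersson products $\scal\cdot\cdot$.

\section{Background}

\subsection{Shimura curves.}

Fix Eichler and maximal orders $\cR\subset\cR^0$ of $D$. At $\ell\nmid\Delta$ identify $\cR^0_\ell$ with $\mathrm M_2(\Z_\ell)$ so that
$\cR_\ell$ consists of the matrices that are upper triangular modulo $N$. Fix an isomorphism
$D_\infty\simeq\mathrm M_2(\R)$ defined over $\overline\Q\cap\R$.

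For small open compact $U\subset G(\A_f)$, the quotient $X_U=G(\Q)^+\backslash\gH\times G(\A_f)/U$ is a smooth algebraic curve,
and the transition maps are \'etale. We add no cusps. In characteristic zero, $X_U$ is the fine moduli space of pairs
$(A,e)$ up to isogeny, where $A$ is an abelian surface with an action of $D$ and $e$ is a generator, taken modulo $U$, of its
adelic Tate module over $D\otimes\A_f$. The point $[z,g]$ is $(A_z,g^{-1})$, where $A_z=D_\infty/\cR^0$ has the complex structure given by
$x\mapsto x\binom z1\in\C^2$, and $D$ acts on the left. The group $G(\A_f)$ acts on the tower by $[z,g]h=[z,gh]$, that is,
\begin{equation}\label{eq:action}
(A,e)h=(A,h^{-1}e).
\end{equation}
All this includes the split case, where $A$ is the square of an elliptic curve.

Let $\phi$ be the adelic lift of $f$, and $\pi^D$ the unitary representation that it generates. Its central character is denoted
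$\vep_\A$. For $u\in\widehat\cR^\times$ we have $u\phi=\vep_\A(u)\phi$, where
$\vep_\A(u)=\prod_{\ell\mid N}\vep_{\A,\ell}(d(u_\ell))$. This property and the weight determine $\phi$ in $\pi^D$ up to a
scalar \cite{Cas}. With $\varpi=\diag(p,1)\in G(\Q_p)$, the equation $T_pf=a_pf$ reads
\begin{equation}\label{eq:hecke}
\varpi\sum_{a=0}^{p-1}n(a/p)\phi+\vep(p)\varpi^{-1}\phi=p^{1-\ka}a_p\phi .
\end{equation}

\subsection{The CM point.}\label{se:cm}

The embedding $K\subset D$ is normalized by $\la\binom\tau1=\binom{\la\tau}{\la}$, and its conductor is defined by
$K\cap\cR=\cO_{K,c}$. A character of $K_\A^\times/K^\times$ is \emph{compatible} with $\vep$ if it equals $\vep_\A^{-1}$ on
$\widehat\cO_{K,c}^\times$. In particular $\psi\xi_r$ is unitary, equals $\vep_\A^{-1}$ on $\A^\times$, and equals
$(z/\bar z)^{\ka+r}$ on $\C^\times$.

From now on we conjugate the real splitting by the upper triangular matrix taking $i$ to $\tau$. The fixed point
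becomes $i$, and the old differential $dz$ becomes $y\,dz$. Then
\[
D_\infty=\C\oplus\C\jj,\qquad \jj=\diag(1,-1),\qquad \nu(z_1+z_2\jj)=|z_1|^2-|z_2|^2 ,
\]
where $\C=K\otimes\R$. Let $x_0=[i,1]=(A,1)$.

The order $\cO_{K,c}$ acts on $A$ by right multiplication, and $\la$ acts on $\mathrm{Lie}\,A$ as the scalar $\la$. Having complex
multiplication, $A$ is defined over $\overline\Q$. It has good reduction over the ring of integers $\cO\subset\C_p$ of a finite
extension of $\widehat{\Q_p^{\rm nr}}$. Since $p\nmid c$, we have $A[p^\infty]=A[\bar\gp^\infty]\times A[\gp^\infty]$. Both factors have
height $2$, and the action on the Lie algebra shows that their dimensions are $0$ and $2$. So the first is \'etale and the second is multiplicative.

If $p^n\,\|\,N$ with $n>0$, then $\la$ acts on the $p$-part of the $\Gamma_0(N)$-structure through $d(\la)\bmod p^n$. The embedding is
\emph{arithmetic} when this subgroup is multiplicative, that is, when $d(\la)\equiv\la\bmod\gp^n$. There is no condition if $p\nmid N$.

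After conjugating the splitting at $p$ by an element of $\cR_p^\times$, we may assume that
\begin{equation}\label{eq:diag}
t=\diag(t_{\bar\gp},t_\gp)\qquad\text{for }t\in K\otimes\Q_p .
\end{equation}
This is clear if $p\nmid N$. Otherwise the idempotents $1_{\bar\gp},1_\gp\in\cR_p$ have diagonals $(1,0)$ and $(0,1)$ modulo $p$, and one
conjugates by the unit $1_{\bar\gp}\diag(1,0)+1_\gp\diag(0,1)$. Relation \eqref{eq:hecke} is unaffected, as $\phi$ is an eigenvector of $\cR_p^\times$.

\subsection{Maass derivatives.}

Let $\delta=-\frac1{8\pi}\mat1ii{-1}\in\mathfrak{sl}_2(\C)$. On forms of weight $k$ it induces the Maass operator
$\frac1{2\pi i}\frac\partial{\partial z}-\frac k{4\pi\,\mathrm{Im}\,z}$ \cite[\S\S2.1--2]{Bump}. Since $\phi$ is a lowest weight vector in a
discrete series, we have the standard formulas
\begin{equation}\label{eq:ds}
\frac{\scal{\delta^r\phi}{\delta^r\phi}}{\scal\phi\phi}=\frac{r!\,\Gamma(2\ka+r)}{(4\pi)^{2r}\,\Gamma(2\ka)},\qquad
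\frac{\scal{x\phi}{\phi}}{\scal\phi\phi}=\frac{\nu(x)^\ka}{z_1^{2\ka}}
\end{equation}
for $x=z_1+z_2\jj$ with $\nu(x)>0$.

Let $\varphi$ be any holomorphic cusp form of weight $2\ka$ on $G(\A)$, and $f_\varphi(z,g)$, for $g\in G(\A_f)$, the associated classical forms.
Then $\alpha_\varphi=f_\varphi(z,g)(2\pi i\,dz)^\ka$ is a regular algebraic $\ka$-fold differential on $X_U$ for small $U$, and
$\alpha_{h\varphi}=h^*\alpha_\varphi$ for $h\in G(\A_f)$. Put
\[
Y=-4\pi\,\frac{z-i}{z+i}.
\]
The completed local ring of each $X_U$ at $x_0$ is $\C[[Y]]$. An element $\la\in K^\times\subset G(\A_f)$ sends $[z,1]$ to $[\la^{-1}z,1]$.
It therefore fixes $x_0$ and rotates the disc:
\begin{equation}\label{eq:rot}
\la^*Y=(\la/\bar\la)\,Y .
\end{equation}
The next identity is classical \cite[\S5.1]{Zag}.

\begin{lem}\label{le:taylor}
At $x_0$ we have $\displaystyle\alpha_\varphi=\sum_{r\geq0}\delta^r\varphi(1)\frac{Y^r}{r!}\,(dY)^\ka$.
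\end{lem}

\begin{proof}
Put $w=-Y/4\pi$ and $g(z)=f_\varphi(z,1)$. Then $z-i=2iw/(1-w)$ and $2\pi i\,dz=dY/(1-w)^2$, so that
\[
\frac{\alpha_\varphi}{(dY)^\ka}=\sum_{m\geq0}\frac{g^{(m)}(i)}{m!}(2iw)^m(1-w)^{-2\ka-m}.
\]
The coefficient of $Y^r/r!$ is
$\sum_m\binom rm\frac{\Gamma(2\ka+r)}{\Gamma(2\ka+m)}(-4\pi)^{m-r}(2\pi i)^{-m}g^{(m)}(i)$.
This is the usual formula for the $r$-th Maass derivative of $g$ at $i$.
\end{proof}

\section{Expansions and measures}

\subsection{The Serre--Tate disc}

We use the following standard facts, over complete noetherian local $\cO$-algebras with residue field $\overline{\mathbb F}_p$.
\begin{itemize}
\item (Serre--Tate, \cite[Theorem 1.2.1]{Katz81}.) Formal deformations of an abelian variety correspond to deformations of its
$p$-divisible group. A homomorphism lifts if and only if it lifts on $p$-divisible groups.
\item An abelian surface with an action of $\cR^0$ has a unique principal polarization inducing a fixed standard positive
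involution of $\cR^0$ \cite[\S1]{Buz}. Formal deformations with $\cR^0$-action are therefore algebraic.
\item (\cite[\S8.7]{KM}.) Each $q$ congruent to $1$ defines a Kummer extension $\cG_q$ of $\Q_p/\Z_p$ by $\mu_{p^\infty}$, split for $q=1$. The points of
$\cG_q[p^n]$ above $p^{-n}$ are the $p^n$-th roots of $q$. If $a,b\in\Z_p$ and $q'^{\,a}=q^b$, there is a homomorphism
$[a,b]\colon\cG_q\to\cG_{q'}$ inducing $a$ on $\Q_p/\Z_p$ and $b$ on $\mu_{p^\infty}$. The map $[1,p]\colon\cG_q\to\cG_{q^p}$
raises roots to the $p$-th power.
\end{itemize}

The action of $\mathrm M_2(\Z_p)$ gives $A[p^\infty]=\cG^2$. The $p$-component of a level structure is then a column
$\binom{e_1}{e_2}$ whose entries form a basis of $V_p\cG$. For $x_0$ these are the rows of the identity matrix. By \eqref{eq:diag},
$e_1$ spans the \'etale part and $e_2$ the multiplicative part. We identify $\cG$ with $\cG_1=\Q_p/\Z_p\times\mu_{p^\infty}$ so that
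$e_1=(p^{-n})_n$, and write $e_2=(\zeta_{p^n})_n$.

Let $A_q$ be the abelian scheme with $\cR^0$-action over $\cO[[q-1]]$ that deforms the special fibre of $A$ and has $p$-divisible group
$\cG_q^2$. Thus $A_1=A$. Put
\[
\cB=\cO[[q-1]]\otimes_\cO\C_p\subset\C_p[[q-1]],\qquad \cN=n(\Z_p)\subset G(\Q_p).
\]
The elements of $\cB$ have bounded coefficients. Over $\cB$ we give $A_q$ a level structure $e(q)$. Away from $p$ it is the
unique extension of that of $x_0$. At $p$ we keep $e_2$ and take for $e_1$ a compatible system of $p$-power roots of $q$. This is well
defined modulo $\cN$, and so it gives a morphism
\[
\iota\colon\mathrm{Spec}\,\cB\longrightarrow X=\varprojlim_{U\supset\cN}X_U,\qquad \iota(1)=x_0 .
\]
The normalizer of $\cN$ in $G(\A_f)$ acts on $X$.

\begin{lem}\label{le:sym}
Let $\la\in\cO_{K,c}$ be prime to $p$, and let $u=\la/\bar\la\in\Z_p^\times$. Then
\[
\iota(q^u)=\iota(q)\,\la,\qquad \iota(\zeta_pq)=\iota(q)\,n(-1/p).
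\]
\end{lem}

\begin{proof}
It suffices to treat values of $q$ in finite extensions of $\cO$, since these are Zariski dense in the reduced scheme $\mathrm{Spec}\,\cB$.

The endomorphism $\la$ of the special fibre induces $[\bar\la,\la]$ on $\cG_1$. Hence it lifts to an isogeny $A_q\to A_{q^u}$.
This isogeny takes $e(q)$ to $\la e(q^u)$ modulo $\cN$: at $p$ by \eqref{eq:diag}, and away from $p$ because $1\cdot\la=\la\cdot1$. The first
identity now follows from \eqref{eq:action}.

If $e_1(q)=(q_n)_n$, we may take $e_1(\zeta_pq)=(\zeta_{p^{n+1}}q_n)_n$. The two maps
\[
\cG_{\zeta_pq}\xrightarrow{[1,p]}\cG_{q^p}\xleftarrow{[1,p]}\cG_q
\]
have the same reduction, so they give a quasi-isogeny $A_{\zeta_pq}\to A_q$ lifting the identity. It respects the level structures away
from $p$. In $T_p\cG_{q^p}$ the images of $e_1(\zeta_pq)$ and $e_1(q)$ differ by $(\zeta_{p^n})_n$, while both copies of $e_2$ map to $p$ times this element.
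The quasi-isogeny thus takes $e(\zeta_pq)$ to $\binom{e_1+e_2/p}{e_2}=n(1/p)e(q)$.
\end{proof}

\subsection{Expansions}

Put $Q=\log q$, so that $\C_p[[q-1]]=\C_p[[Q]]$.

\begin{pro}\label{pr:lin}
We have $\iota^*Y=\gamma Q$ for some $\gamma\in\C_p^\times$.
\end{pro}

\begin{proof}
Write $\iota^*Y=\sum_{n\geq1}\gamma_nQ^n$. Take $\la\in1+p\cO_{K,c}$ outside $\Z$, so that $u=\la/\bar\la$ is not a root of unity.
By \eqref{eq:rot} and lemma \ref{le:sym}, $\gamma_nu^n=u\gamma_n$. Hence $\gamma_n=0$ for $n>1$.

If $\gamma_1$ also vanished, $\iota$ would be constant, because $\cB$ embeds in $\C_p[[Q]]$. Then $x_0\,n(-1/p)=\iota(\zeta_p)=x_0$, so
$n(-1/p)U$ would meet $K^\times$ for every $U\supset\cN$. But for small $U$ the elements of this coset have upper right entry of valuation $-1$
at $p$, whereas $K^\times$ is diagonal there.
\end{proof}

Choose a nonzero cotangent vector $\alpha_0$ at $x_0$, rational over $\overline\Q$, and define the periods by
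\begin{equation}\label{eq:periods}
\alpha_0=y\Omega_\infty^2\,dY,\qquad \iota^*\alpha_0=\Omega_p^2\,dQ .
\end{equation}
Thus $\gamma=\Omega_p^2/(y\Omega_\infty^2)$. In the original coordinate the first equation reads $\alpha_0=\Omega_\infty^2\,2\pi i\,dz$ at $\tau$. The periods of
\cite{Mori} are those for which $\alpha_0$ is the Kodaira--Spencer image of the square of the invariant form chosen there, but any
$\alpha_0$ will do.

\begin{thm}\label{th:meas}
Let $\varphi$ be a holomorphic cusp form of weight $2\ka$ fixed by $\cN$, and put
$\varphi^\flat=\varphi-\frac1p\sum_{a=0}^{p-1}n(a/p)\varphi$. There is a measure $\mu_\varphi$ on $\Z_p$ such that, for all $r\geq0$,
\[
\int_{\Z_p}t^r\,d\mu_\varphi=\gamma^{\ka+r}\,\delta^r\varphi(1),\qquad
\int_{\Z_p^\times}t^r\,d\mu_\varphi=\gamma^{\ka+r}\,\delta^r\varphi^\flat(1).
\]
\end{thm}

\begin{proof}
Contract $\iota^*\alpha_\varphi$ with the derivation $q\,d/dq$ of $\cB$. The result is an element $\cF_\varphi$ of $\cB$, and so
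$\cF_\varphi=\int q^t\,d\mu_\varphi(t)$ for a measure $\mu_\varphi$. By lemma \ref{le:taylor} and proposition \ref{pr:lin},
\[
\int_{\Z_p}e^{tQ}\,d\mu_\varphi(t)=\sum_{r\geq0}\gamma^{\ka+r}\,\delta^r\varphi(1)\frac{Q^r}{r!},
\]
which is the first formula. The restriction of $\mu_\varphi$ to $\Z_p^\times$ has power series
$\cF_\varphi(q)-\frac1p\sum_a\cF_\varphi(\zeta_p^aq)$. By lemma \ref{le:sym} this is $\cF_{\varphi^\flat}(q)$.
\end{proof}

\begin{rem}\label{re:alg}
By the same coefficient comparison, $y\Omega_\infty^2Y$ is the only formal parameter at $x_0$ with differential $\alpha_0$ that satisfies \eqref{eq:rot}. It is
therefore rational over $\overline\Q$. If $f$ is scaled to be defined over $\overline\Q$, lemma \ref{le:taylor} shows that the numbers
$\delta^r\phi(g)/(y\Omega_\infty^2)^{\ka+r}$, $g\in G(\A_f)$, are algebraic. So \eqref{eq:main} is then an identity in $\overline\Q$, and the
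isomorphism $\C\simeq\C_p$ plays no role.
\end{rem}

\subsection{Measures attached to characters}

Choose representatives $t_s\in K_\A^\times$ of the classes $s\in\CC$, with component $1$ at $\infty$ and at the primes dividing $pcN$.

\begin{lem}\label{le:char}
For each $s$ there is a measure $\mu_s$ on $\Z_p^\times$ with $\int t^r\,d\mu_s=\xi_r(t_s)$ for all $r\geq1$. The equality also holds for
$r=0$ if $\mu^\chi$ is supported on $\Z_p^\times$.
\end{lem}

\begin{proof}
Evaluating $\mu^\chi$ at $t_s$ gives a measure with moments $\chi_r(t_s)$. The rational number $|\mathrm Nt_s|_\A$ is a $p$-adic unit, so a
dilation and a scaling give a measure $\mu'$ on $\Z_p$ with moments $m_r=\xi_r(t_s)$. Let $\mu_s$ be its restriction to $\Z_p^\times$. If $\mu^\chi$
is supported there, we are done.

In general $\mu_s$ has moments $m_r^\times=\lim_nm_{r+(p-1)p^n}$. Let $h=h_c^\sharp$. Since $t_s^h\in K^\times\C^\times\widehat\cO_{K,c}^\times$, compatibility gives
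$m_r^h=m_0^hv^r$ for some $v\in\Z_p^\times$. Hence $(m_r^\times)^h=m_r^h$, and $|m_r|_p$ is constant. As $m_r-m_r^\times\to0$, the $h$-th root of unity
$m_r^\times/m_r$ equals $1$ for all $r\geq r_0$, say. By the density of polynomials, $\mu'|_{p\Z_p}$ kills $t^{r_0}$ times any continuous
function. Every $t^r$ with $r\geq1$ is a uniform limit of such products.
\end{proof}

\section{Interpolation}

\subsection{Toric periods}

Fix $r$ and $\psi$, and let $\xi=\psi\xi_r$. For $\varphi\in\pi^D$ put $J(\varphi)=\int_{[T]}\varphi(t)\xi(t)\,dt$. If $\varphi$ transforms under
$\C^\times\widehat\cO_{K,c}^\times$ as $\delta^r\phi$ does, the integrand factors through $\CC$, and
\begin{equation}\label{eq:sum}
J(\varphi)=\frac1{h_c^\sharp}\sum_{s\in\CC}\varphi(t_s)\xi(t_s).
\end{equation}

\begin{lem}\label{le:euler}
Formula \eqref{eq:sum} applies to $\delta^r\phi^\flat$, and $J(\delta^r\phi^\flat)=E(\xi)J(\delta^r\phi)$.
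\end{lem}

\begin{proof}
Relation \eqref{eq:hecke} says that
\[
\phi^\flat=\bigl(1-a_pp^{-\ka}\varpi^{-1}+\vep(p)p^{-1}\varpi^{-2}\bigr)\phi .
\]
By \eqref{eq:diag}, $\varpi$ is the idele of $K$ equal to $p$ at $\bar\gp$ and to $1$ elsewhere. So it commutes with $K_\A^\times$, and
$J(\varpi^{-1}\varphi)=\xi_{\bar\gp}(p)J(\varphi)$.
\end{proof}

Write $D=K\oplus Kj$ with $jt=\bar tj$ for $t\in K$. Let $\ww\in G(\A)$ have component $\jj$ at $\infty$, $\mat01{-N}0$ at $\ell\mid N$, and $1$ elsewhere. Put
\[
b=\ww^{-1}j\in G(\A),\qquad \varphi^\dagger(g)=\vep_\A(\nu(g))\,\overline{\varphi(g\ww)} .
\]
The component $\beta=b_\infty$ lies in $\C^\times$ and is algebraic. By multiplicity one, the antilinear isometry $\dagger$ preserves $\pi^D$. It commutes with
$\delta$ because $\jj\delta\jj=\bar\delta$, and it preserves the weight and the character $\vep_\A$ of $\widehat\cR^\times$. Hence $\phi^\dagger=e_f\phi$ with
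$|e_f|=1$. Since $\vep_\A(\mathrm Nt)\xi(t)=\overline{\xi(\bar t)}$ and $\varphi(t\ww)=\varphi(\bar tb^{-1})$, we obtain
\begin{equation}\label{eq:conj}
e_f\,J(\delta^r\phi)=\overline{J(b^{-1}\delta^r\phi)} .
\end{equation}

Let $F\in\pi$ be the lift of the normalized newform $\sum a_ne^{2\pi inz}$, of level $N\Delta$. We set
\begin{equation}\label{eq:ups}
\upsilon=\frac{\scal\phi{\phi^\dagger}}{\scal FF}=e_f^{-1}\,\frac{\scal\phi\phi}{\scal FF}.
\end{equation}
The phase, which is implicit in \cite{Mori}, makes $\upsilon$ quadratic in $f$. It can be made $1$ by scaling $f$.

\subsection{An explicit theta lift}\label{se:theta}

Let $\mathbf e$ be the character of $\A/\Q$ equal to $e^{2\pi ix}$ at infinity, and $\omega$ the Weil representation of $\SL_2(\A)$ attached to
$(D,\nu)$. Thus $n(\alpha)$ acts as multiplication by $\mathbf e(\alpha\nu(x))$, the matrix $\diag(a,a^{-1})$ sends $\Phi(x)$ to $|a|^2\Phi(ax)$, and the Weyl
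element acts locally by the Fourier transform, up to sign. It extends to the group of triples $(g,h_1,h_2)\in\GL_2\times G\times G$ with
$\det g=\nu(h_1)/\nu(h_2)$ by
\[
\omega(g,h_1,h_2)\Phi(x)=|\det g|^{-1}\bigl(\omega(\diag(1,\det g)^{-1}g)\Phi\bigr)(h_1^{-1}xh_2).
\]
Our Schwartz--Bruhat functions will be polynomials times the Gaussian at infinity. Put $\theta(g,h_1,h_2)=\sum_{x\in D}\omega(g,h_1,h_2)\Phi(x)$ and
\begin{align*}
\Theta_\Phi(h_1,h_2)&=\int_{[\SL_2]}\theta(g'g,h_1,h_2)\,\overline{F(g'g)}\,dg',\\
F_\Phi(g)&=\int_{[G]}\int_{[D^1]}\theta(g,h'h_1,h_2)\,\phi(h'h_1)\,\overline{\phi(h_2)}\,dh'\,dh_2 .
\end{align*}
In each line the remaining variable is any element that completes the triple. These are the theta lifts of $\overline F$ and of $\phi\otimes\bar\phi$.
Shimizu's theorem (\cite{Shimizu}; see also \cite[\S II]{Wald}, \cite[\S2.2]{Wat}) states that, for $D$ split or not,
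\begin{equation}\label{eq:shimizu}
\Theta_\Phi\in\overline{\pi^D}\otimes\pi^D,\qquad F_\Phi\in\pi .
\end{equation}

Define $\Phi_0=\bigotimes_v\Phi_{0,v}$ as follows. The finite components are those of the classical quaternionic theta series with character.
\begin{itemize}
\item $\Phi_{0,\infty}(z_1+z_2\jj)=\bar z_1^{2\ka}e^{-2\pi(|z_1|^2+|z_2|^2)}$.
\item For $\ell\nmid N$, $\Phi_{0,\ell}$ is the characteristic function of $\cR_\ell$.
\item For $\ell\mid N$, $\Phi_{0,\ell}(x)=\vep_{\A,\ell}(a(x))^{-1}$ if $x\in\cR_\ell$ and $a(x)\in\Z_\ell^\times$, and it is $0$ otherwise.
\end{itemize}
The group $\SL_2(\R)^2$ acts by $\Phi\mapsto\Phi(h_1^{-1}xh_2)$, and this action commutes with $\omega(\SL_2(\A))$. Using its derivative, we put
\[
\Phi_r=(\bar\delta^r\otimes\delta^r)\Phi_0 .
\]
Finally let $I=N\prod_{\ell\mid N}(1+\ell^{-1})\prod_{\ell\mid\Delta}(\ell-1)$. By Eichler's formula, the quotient of $\gH$ by the norm one units of $\cR$ has area $\pi I/3$.

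\begin{pro}\label{pr:lift}
We have $\Theta_{\Phi_r}=C\;\overline{\delta^r\phi}\otimes\delta^r\phi$, where $C=\dfrac6{\pi I}\dfrac{\scal FF}{\scal\phi\phi}$.
\end{pro}

\begin{proof}
The map $\Phi\mapsto\Theta_\Phi$ is equivariant, so we may take $r=0$.

We first check that $\Phi_0$ transforms under $\SL_2$ with the weight, level and character of $F$. Its weight is $(2\ka+1)-1$, the two terms
coming from the positive plane $\C$ and the negative plane $\C\jj$. At a finite prime, the elements $n(\alpha)$ and $\diag(a,a^{-1})$ of $\SL_2(\Z_\ell)$ visibly act as
required. Moreover $\Phi_{0,\ell}$ is invariant under translation by $\cR_\ell$ if $\ell\nmid N$, and by $\mat{N\Z_\ell}{\Z_\ell}{N\Z_\ell}{\Z_\ell}$ if $\ell\mid N$. Its
Fourier transform is supported on the dual lattice, where $N\Delta\,\nu$ is integral. So $\Phi_{0,\ell}$ is fixed by $\mat10{N\Delta\Z_\ell}1$. These elements generate the local
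group $\Gamma_0(N\Delta)$.

Since $\nu(u)\equiv a(u)d(u)\bmod N$ on $\widehat\cR^\times$, it follows that
\[
\omega(k,u_1,u_2)\Phi_0=\vep_\A(k)\,\vep_\A(u_1)^{-1}\vep_\A(u_2)\,\Phi_0
\]
for every triple with $u_1,u_2\in\widehat\cR^\times$ and $k\in\GL_2(\widehat\Z)$ upper triangular modulo $N\Delta$. Here $\vep_\A(k)$ is again defined through $d(k)$.
The two rotation groups act on $\Phi_{0,\infty}$ as they do on $\bar\phi\otimes\phi$. By \eqref{eq:shimizu} and the uniqueness of newforms,
\[
\Theta_{\Phi_0}=C\,\bar\phi\otimes\phi,\qquad F_{\Phi_0}=C'F
\]
for some constants $C$ and $C'$. As $\nu$ is surjective on rational and on adelic points, Fubini's theorem on the group of triples modulo scalars gives
$C\scal\phi\phi^2=C'\scal FF$.

To find $C'$, take the $\mathbf e$-th Fourier coefficient at $g=1$. For $F$ it is $e^{-2\pi}$. For $F_{\Phi_0}$ it selects the $x\in D$ of norm one, and unfolding gives
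\[
C'e^{-2\pi}=\int_{D^1(\A)}\Phi_0(x^{-1})\,\scal{x\phi}\phi\,dx .
\]
The integrand vanishes unless the finite part of $x$ is in $\widehat\cR^\times$. In that case the characters cancel, and by \eqref{eq:ds} the integrand is
$\scal\phi\phi e^{-2\pi\cosh\varrho}$, where $\varrho$ is the hyperbolic distance from $i$ to $x_\infty i$. On this set $dx$ projects to $2(\pi I/3)^{-1}$ times the area measure of $\gH$, by
strong approximation; the factor $2$ accounts for $\pm1$. Since $\int_0^\infty e^{-2\pi\cosh\varrho}\,2\pi\sinh\varrho\,d\varrho=e^{-2\pi}$, we get $C'=6\scal\phi\phi/(\pi I)$.
\end{proof}

\subsection{Central values}

Let $W=\prod_vW_v$ be the Whittaker function of $F$, normalized by $W_\ell(1)=1$ and $W_\infty(\diag(a,1))=a^\ka e^{-2\pi a}$ for $a>0$. Give
$\mathbf K=\SO(2)\times\SL_2(\widehat\Z)$ volume $1$, and for $x\in G(\A)$ put
\[
m(x)=\int_{\mathbf K}\overline{W\bigl(\diag(1,\nu(x)^{-1})k\bigr)}\;\omega(k)\Phi_r(x)\,dk=\prod_vm_v(x_v).
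\]
On $\A^\times$ and $K_\A^\times$ we use the measures that give volume $1$ to the units at each finite place, with $da/|a|$ on $\R^\times$ and
$\mathrm{vol}(\C^\times/\R^\times)=1$. Their quotient gives $[T]$ the volume $v_K=2h_K/|\cO_K^\times|$, where $h_K$ is the class number. For $\mathrm{Re}\,s$ large, put
\[
Z(s)=\prod_vZ_v(s),\qquad Z_v(s)=\int_{K_v^\times}m_v(b_vt)\,\xi_v(t)\,|\nu(b_vt)|_v^s\,d^\times t .
\]

Let $B\subset\SL_2$ be the upper triangular subgroup. Let $H(g)=|a/d|$ if the Iwasawa decomposition of $g\in\GL_2(\A)$ has diagonal part $\diag(a,d)$. We use the Siegel--Weil formula for an
anisotropic plane $V$ \cite[\S2.1]{YZZ}: the average over $\SO(V)(\Q)\backslash\SO(V)(\A)$ of the theta series of $\Psi\in\mathcal S(V_\A)$ is the value at $s=0$ of
\[
\frac12\sum_{\sigma\in B(\Q)\backslash\SL_2(\Q)}H(\sigma g)^s\,\omega_V(\sigma g)\Psi(0).
\]
The point $s=0$ is on the unitary axis. Eisenstein series are therefore holomorphic there, and their value depends only on the value of the section at $s=0$.

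\begin{pro}\label{pr:unfold}
The function $Z$ continues meromorphically, it is holomorphic at $0$, and
\[
J(\delta^r\phi)^2=\upsilon\,\frac I{2v_K}\,Z(0).
\]
\end{pro}

\begin{proof}
By \eqref{eq:conj} and proposition \ref{pr:lift},
\begin{equation}\label{eq:double}
C\,e_f\,J(\delta^r\phi)^2=\int_{[T]}\xi(t)\int_{[T]}\Theta_{\Phi_r}(t'b^{-1},t't)\,dt'\,dt .
\end{equation}
Fix $t$, and put $h=(b^{-1},t)$ and $n_0=\nu(bt)^{-1}$. Conjugation by $t'$ is trivial on $K$, and it identifies $[T]$ with the adelic quotient of $\SO(Kj)$. If
$g_0$ has determinant $n_0$ and is scalar at infinity, then $\omega(g_0,h)\Phi_r$ is a finite sum of products of functions on $K_\A$ and on $K_\A j$. Apply the Siegel--Weil formula
to $Kj$, and unfold the Eisenstein series. The inner integral in \eqref{eq:double} becomes the value at $s=0$ of
\[
\frac12\int_{B(\Q)\backslash\SL_2(\A)g_0}H(g)^s\sum_{x\in K}\omega(g,h)\Phi_r(x)\,\overline{F(g)}\,dg ,
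\]
which converges absolutely for $\mathrm{Re}\,s$ large.

Write $g=n(\alpha)\diag(a,n_0/a)k$ with $\alpha\in\Q\backslash\A$, $a\in\Q^\times\backslash\A^\times$ and $k\in\mathbf K$. Then
$dg=\frac6\pi H(g)^{-1}d\alpha\,d^\times a\,dk$, because $\SL_2(\Z)\backslash\gH$ has area $\pi/3$. With $x'=abxt$ we have
\[
\omega(g,h)\Phi_r(x)=\mathbf e(\alpha\nu(x))\,H(g)\,\omega(k)\Phi_r(x').
\]
Integration over $\alpha$ kills the term $x=0$, as $F$ is cuspidal. For $x\neq0$ we have $H(g)=|\nu(x')|$, and the integration replaces
$\mathbf e(\alpha\nu(x))\overline{F(g)}$ by
\[
\overline{W\bigl(\diag(\nu(x)a,n_0/a)k\bigr)}=\xi(a)\,\overline{W\bigl(\diag(1,\nu(x')^{-1})k\bigr)} .
\]
We are left with
\[
\frac3\pi\int_{\Q^\times\backslash\A^\times}\sum_{x\in K^\times}\xi(a)\,m(baxt)\,|\nu(baxt)|^s\,d^\times a .
\]
Integrating against $\xi(t)$ over the compact group $[T]$ gives $3Z(s)/(\pi v_K)$. It remains to insert the value of $C$.
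\end{proof}

For a finite prime $\ell$ define
\begin{equation}\label{eq:Laell}
\Lambda_\ell=\frac{Z_\ell(s)\,L_\ell(\eta_K,2s+1)}{L_\ell(\pi_K\otimes\xi,s+\frac12)}\bigg|_{s=0}.
\end{equation}

\begin{lem}\label{le:finite}
The quotient in \eqref{eq:Laell} is identically $1$ for almost all $\ell$. For every $\ell$ it is holomorphic at $s=0$, with algebraic value.
\end{lem}

\begin{proof}
Suppose that $\ell\nmid N\Delta c$, that $\ell$ is unramified in $K$, and that $j\in\cR_\ell^\times$. Using $\vep(n)\bar a_n=a_n$ we find
\[
Z_\ell(s)=\sum_{\mathfrak a}a_{\mathrm N\mathfrak a}\,\xi(\mathfrak a)\,\mathrm N\mathfrak a^{-\ka-s},
\]
where $\mathfrak a$ runs over the integral ideals of $\ell$-power norm. As $\vep_\A\xi|_{\A^\times}=1$, Rankin's identity \cite[\S1.6]{Bump} evaluates this sum as
$L_\ell(\pi_K\otimes\xi,s+\frac12)/L_\ell(\eta_K,2s+1)$.

For any $\ell$, the integral defining $m_\ell$ is a finite sum. Since $\pi_\ell$ is unitary and generic, each Kirillov function $W_\ell(\diag(a,1)k)$ is a finite sum of terms
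$\Psi(a)\chi(a)\,\mathrm{ord}_\ell(a)^i$, with $\Psi\in\mathcal S(\Q_\ell)$ and $\chi$ a quasi-character of positive exponent \cite[\S\S4.6--7]{Bump}. So $Z_\ell$ is a finite
combination of Tate integrals on $K_\ell$ and of their derivatives, all convergent near $s=0$. In particular it is a rational function of $\ell^{-s}$, regular at $s=0$.

The functions $\xi_\ell$ and $\omega(k)\Phi_{0,\ell}$ take algebraic values. So does $W_\ell$: the representation $\pi_\ell$ is defined over $\overline\Q$, so by uniqueness its normalized
Whittaker newvector is fixed by $\mathrm{Aut}(\C/\overline\Q)$. Each coefficient of the Laurent series of $Z_\ell$ in $\ell^{-s}$ is thus a finite sum of algebraic numbers. Therefore
$Z_\ell\in\overline\Q(\ell^{-s})$. Finally, $L_\ell(\pi_K\otimes\xi,s+\frac12)^{-1}$ lies in $\overline\Q[\ell^{-s}]$.
\end{proof}

\begin{lem}\label{le:arch}
We have $Z_\infty(0)=(\bar\beta/\beta)^{\ka+r}\,r!\,\Gamma(2\ka+r)\,(4\pi)^{-2(\ka+r)}$.
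\end{lem}

\begin{proof}
Since $\Phi_r$ and $W$ have the same weight, $m_\infty(x)=\nu(x)^\ka e^{-2\pi\nu(x)}\Phi_{r,\infty}(x)$ for $\nu(x)>0$. We claim that
\[
\int_{\R^\times}m_\infty(ax)\,d^\times a=\frac{\Gamma(2\ka)}{(4\pi)^{2\ka}}\,\frac{\scal{x\delta^r\phi}{\delta^r\phi}}{\scal\phi\phi}.
\]
For $r=0$ we have $m_\infty(x)=\nu(x)^\ka\bar z_1^{2\ka}e^{-4\pi|z_1|^2}$, and the claim is Euler's integral together with \eqref{eq:ds}. The general case follows by applying
$\bar\delta^r\otimes\delta^r$ to both sides, because $\nu$ is invariant under $\SL_2(\R)^2$. Now take $x=\beta t$ with $t\in\C^\times$. It acts on $\delta^r\phi$ by $\xi_\infty(\beta t)^{-1}$, and
\eqref{eq:ds} gives the result.
\end{proof}

Accordingly we put
\begin{equation}\label{eq:Lainf}
\Lambda_\infty=\frac I{2v_K}\Bigl(\frac{\bar\beta}{16\beta}\Bigr)^{\ka+r}r!\,(2\ka+r-1)!\ \in\overline\Q^\times,\qquad
\Lambda(\Phi_r,\xi)=\prod_{v\leq\infty}\Lambda_v .
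\end{equation}
The function $L(\pi_K\otimes\xi,s)$ is entire, being the convolution of cusp forms of the distinct weights $2\ka$ and $2\ka+2r+1$. Proposition \ref{pr:unfold} and the two lemmas give
\begin{equation}\label{eq:wald}
J(\delta^r\phi)^2=\frac\upsilon{\pi^{2(\ka+r)}}\,\Lambda(\Phi_r,\xi)\,\frac{L(\pi_K\otimes\xi,\frac12)}{L(\eta_K,1)} .
\end{equation}

\subsection{Proof of theorem \ref{th:main}}

Since $t_s$ is trivial at $p$, the form $t_s\phi$ is fixed by $\cN$, and $(t_s\phi)^\flat=t_s\phi^\flat$. Using theorem \ref{th:meas} and lemma \ref{le:char}, define $\mu$ on continuous
functions $g$ on $\CC\times\Z_p^\times$ by
\[
\int g\,d\mu=\frac1{h_c^\sharp}\sum_{s\in\CC}\ \iint_{\Z_p^\times\times\Z_p^\times}g(s,tt')\,d\mu_{t_s\phi}(t)\,d\mu_s(t').
\]
For $r$ as in the theorem, those two results and lemma \ref{le:euler} give
\[
\int\psi(s)t^r\,d\mu=\frac{\gamma^{\ka+r}}{h_c^\sharp}\sum_{s\in\CC}\psi(s)\,\xi_r(t_s)\,\delta^r\phi^\flat(t_s)
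=\gamma^{\ka+r}E(\psi\xi_r)\,J(\delta^r\phi).
\]
Square this identity, and substitute $\gamma=\Omega_p^2/(y\Omega_\infty^2)$ and \eqref{eq:wald}. The result is \eqref{eq:main}.\qed

\end{document}
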